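\documentclass[12pt]{iopart}
\usepackage{iopams}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\vk}{\vec{k}}
\newcommand{\vp}{\vec{p}}
\newcommand{\vq}{\vec{q}}
\newcommand{\vqp}{\vec{q}\,'}
\newcommand{\vP}{\vec{P}}
\newcommand{\va}{\vec{a}}
\newcommand{\vb}{\vec{b}}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}

\begin{document}

\letter{Exact exchange correlation energy of the noncommutative degenerate
electron gas}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Noncommutative coordinates modify the ground state energy of the dense electron
gas through the second order exchange term. So far this term has only been
expanded to order $\theta^2$, with an unevaluated coefficient and a remainder
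that required a cutoff. In this note we compute it for all values of
$\tau=2k_F^2\theta$. We first reduce the nine-dimensional integral to a problem
about overlapping discs, and then solve that problem by recursion. The outcome
is a series in $\tau$ that converges everywhere and whose coefficients are all
determined exactly. The energy shift per electron begins, in rydbergs, with
$-(17+16\ln 2+4\pi^2)\,\tau^2/(420\pi^2)+\tau^3/126$, so that it is not analytic
in the noncommutativity matrix. At large $\tau$ the exchange term decays as
$\tau^{-5/3}$, and we obtain the amplitude and the next two corrections in closed
form. It also turns out that, at this order, $\theta$ does not act as a
temperature: it lowers the energy and does not smear the Fermi surface.
\end{abstract}

\maketitle

Noncommuting coordinates entered field theory with the work of Snyder
\cite{Snyder}. They returned to prominence when they were found in a low energy
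limit of open strings \cite{SW}, a development reviewed in \cite{DN}. Their
nonrelativistic version, noncommutative quantum mechanics, was at first applied
to systems of one or two particles \cite{Chaichian,Gamboa}.

The degenerate electron gas was brought into this framework by Bemfica and
Girotti \cite{BG}. They found that the noncommutativity parameter $\theta$ first
enters the ground state energy through the second order exchange term, which they
wrote as a nine-dimensional integral. They expressed its $\theta^2$ coefficient
through another such integral, $R$, left unevaluated, and introduced a cutoff
because the higher coefficients diverge. They then interpreted $\theta$ as a
reference temperature, as Jahan later did for fermions with local interactions
\cite{Jahan}. Khan, Chakraborty and Scholtz \cite{KCS} showed that a correction
appears already at first order if the statistics is twisted. That is a different
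model, and we keep ordinary Fermi statistics. To our knowledge, neither $R$ nor
the exchange integral at any $\theta\neq0$ has been computed. The present paper
determines the integral for every $\theta$, without a cutoff.

Let us recall the commutative gas \cite{Fetter}. It consists of $N$ unpolarized
electrons in a volume $V$, with a rigid neutralizing background. Its density is
measured by $r_s$, where $\frac43\pi(r_sa_0)^3=V/N$ and $a_0$ is the Bohr radius,
and its Fermi wavenumber is $k_F=(9\pi/4)^{1/3}/(r_sa_0)$. At high density
\cite{GB}
\be
\label{E0}
E_0=N\frac{e^2}{2a_0}\left[\frac{2.21}{r_s^2}-\frac{0.916}{r_s}
+0.0622\ln r_s-0.142+\ep_b+\cdots\right].
\ee
The logarithm and the constant that follows it come from the ring diagrams. The
exchange correlation energy $\ep_b$ was evaluated by Onsager, Mittag and Stephen
\cite{OMS},
\be
\label{OMS}
\ep_b=\frac13\ln2-\frac{3}{2\pi^2}\,\zeta(3)\approx0.0484\,.
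\ee
Glasser reduced its $d$-dimensional analogue to a double integral \cite{Glasser}.
A proof that Eq.(\ref{E0}) describes the true ground state has recently been
given in \cite{CMZ}, and higher orders in $r_s$ are studied in \cite{Imoto,MPP}.

In the noncommutative gas the coordinates of each electron obey
$[Q^i,Q^j]=2\rmi\Theta^{ij}$, with $\Theta^{ij}=\ep^{ijk}\theta^k$. The kinetic
energy is unchanged and the interaction becomes \cite{BG}
\be
\label{HI}
{\cal H}_I=\frac{2\pi e^2}{V}\sum_{\vk,\vp,\,\vq\neq0}\,\sum_{\lambda_1\lambda_2}
\frac{\rme^{-\rmi\vq\wedge(\vk-\vp)}}{q^2}\,
c^\dagger_{\vk+\vq,\lambda_1}c^\dagger_{\vp-\vq,\lambda_2}
c_{\vp,\lambda_2}c_{\vk,\lambda_1}\,,
\ee
where $\vq\wedge\vk=\vec\theta\cdot(\vq\times\vk)$. The phase equals one in the
first order term, where $\vq=\vp-\vk$. It also drops out of every ring diagram,
because the two vertices of a bubble carry the factors $\rme^{-\rmi\vq\wedge\vk}$
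and $\rme^{\rmi\vq\wedge(\vk+\vq)}$. Of the terms displayed in Eq.(\ref{E0}), only
$\ep_b$ is therefore modified.

From now on momenta are measured in units of $k_F$, and we write
\be
\label{defs}
\vqp=\vq+\vk-\vp\,,\qquad D=\vq\cdot\vqp\,,\qquad A=|\vq\times\vqp|\,.
\ee
Let $\chi$ be one when $\vk$ and $\vp$ lie inside the unit ball while $\vk+\vq$
and $\vp-\vq$ lie outside, and zero otherwise. The direct and exchange amplitudes
for such an excitation have momentum transfers $\vq$ and $-\vqp$, and opposite
phases. Their interference replaces $\ep_b$ by (Eq.(44) of \cite{BG})
\be
\label{start}
\fl\ep=\frac{3}{16\pi^5}\int\rmd\nu\,
\cos\left[2k_F^2\,\vec\theta\cdot(\vq\times\vqp)\right],\qquad
\rmd\nu=\frac{\chi\,\rmd^3q\,\rmd^3k\,\rmd^3p}{q^2\,q'^2\,D}\,.
\ee
The excitation energy is proportional to $D$, so that $\nu$ is a positive measure.
It is finite by Eq.(\ref{OMS}), and it is invariant under simultaneous rotations
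of the three momenta. Hence $\ep$ depends only on $\theta=|\vec\theta|$, and the
average over directions assumed in \cite{BG} is exact. It gives
\be
\label{sinc}
\ep(\tau)=\frac{3}{16\pi^5}\int\rmd\nu\,\frac{\sin\tau A}{\tau A}\,,\qquad
\tau=2k_F^2\theta\,.
\ee
(The factor 2 is missing from Eq.(45) of \cite{BG} onwards.) We shall obtain
$\ep(\tau)$ from the moments
\be
\label{M}
M(s)=\int\rmd\nu\,A^s\,,
\ee
regarded as a function of the complex variable $s$. The integral $R$ of \cite{BG}
is $M(2)$.

Our first task is to reduce $M(s)$ to plane geometry. Set $\vP=(\vk+\vp)/2$,
$\va=(\vqp-\vq)/2$ and $\vb=(\vqp+\vq)/2$. The holes are then at $\vP\pm\va$, the
particles are at $\vP\pm\vb$, and $D=b^2-a^2$. Let $F(\mu)$ be the area of the set
of vectors $\vP$, in the plane of $\vq$ and $\vqp$, for which
\be
\label{F}
|\vP\pm\va|^2<\mu<|\vP\pm\vb|^2
\ee
holds for all signs. If $z$ is the component of $\vP$ normal to that plane, then
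$\int\rmd^3P\,\chi=\int_{-1}^1\rmd z\,F(1-z^2)$. Denote by $\gamma$ the angle
between $\vq$ and $\vqp$, and put
\be
u=\cot\gamma=D/A\,,\qquad\om=1+u^2\,,\qquad t=\ln(q'/q)\,.
\ee
The change of variables $(\vq,\vk,\vp)\to(\vq,\vqp,\vP)$ has unit Jacobian. After
integration over orientations, $\rmd^3q\,\rmd^3q'/(q^2q'^2D)$ becomes
$4\pi^2\,\rmd u\,\rmd t\,\rmd A/(u\om A)$. At fixed $u$ and $t$, the ratio $F/A$
depends only on $\mu/A$. We may thus trade the integral over $A$ for one over
$\mu$, and the $z$ integral becomes a beta function. For real $s>-2$ this yields
\be
\label{MJ}
\fl M(s)=4\pi^2B\!\left(\frac12,s+2\right)\int_0^\infty\frac{\rmd u}{u\om}
\int_{-\infty}^\infty\rmd t\,J_s\,,\qquad
J_s=A^s\int_0^\infty\rmd\mu\,\mu^{-s-2}F(\mu)\,,
\ee
where $J_s$ depends only on $u$ and $t$.

We shall need to know that some negative moments are finite. Take $A=1$ and let
$Q=\max(q,q')$, so that $D=u$ and $Q^2=\sqrt\om\,\rme^{|t|}$. For given $\vP$, the
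values of $\mu$ allowed by Eq.(\ref{F}) exceed $P^2$ and fill an interval of
length $u-2\max(|\vP\cdot\vq|,|\vP\cdot\vqp|)$, when this is positive. Thus $\vP$
is confined to a strip of width $u/Q$ through the origin, and to $P\le uQ$. For
$-2<s<-3/2$ we bound $\mu$ below by the square of the coordinate along the strip
and find
\be
\label{bound}
\fl J_s\le u\cdot\frac uQ\cdot\frac{2\,(uQ)^{-2s-3}}{-2s-3}
=\mathrm{const}\times u^{-2s-1}\,\om^{-(s+2)/2}\,\rme^{-(s+2)|t|}\,.
\ee
By Eq.(\ref{MJ}), $M(s)$ is finite for $-5/3<s<-3/2$.

We turn next to the computation of $J_s$ for $s>0$. Consider discs of radius
$\sqrt\mu$ centred at $\pm\va$ and $\pm\vb$. Since $b>a$, the region defined by
Eq.(\ref{F}) with $\va$ and $\vb$ interchanged is empty. Expand the characteristic
functions of both regions by inclusion and exclusion, and subtract. The overlap of
all four discs cancels, leaving
\be
\label{incl}
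F=L_{2a}-L_{2b}-2U_1+2U_2\,.
\ee
Here $L_\ell$ is the area of the lens common to two discs whose centres are a
distance $\ell$ apart. The areas $U_1$ and $U_2$ are those common to three discs,
centred at the vertices of a triangle with sides $q$ and $q'$ enclosing the angle
$\gamma$ and $\pi-\gamma$, respectively. The third sides are $2a$ and $2b$.

Overlaps of three discs are well known \cite{Kratky,Fewell}, and we derive the
form that we need. The derivative of an overlap area with respect to $\mu$ is its
perimeter divided by $2\sqrt\mu$. Since the tangent turns through $2\pi$, this
equals $\pi$ minus half the sum of the exterior angles at the corners. Two circles
whose centres are a distance $\ell<2\sqrt\mu$ apart meet with exterior angle
$2\arcsin(\ell/2\sqrt\mu)$. For a triangle with sides $\ell_i$ and opposite angles
$\alpha_i$, put $\psi_i=\arcsin(\ell_i/2\sqrt\mu)$. By the inscribed angle theorem,
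the third disc contains none, one or both of the tips of the lens on side $i$,
according to whether $\alpha_i$ lies below, inside or above the interval
$(\psi_i,\pi-\psi_i)$.

When $\sqrt\mu$ exceeds the circumradius, the law of sines shows that the second
alternative holds for all three sides. Then
$\rmd U/\rmd\mu=\pi-\sum_i\psi_i=\sum_i(\alpha_i-\psi_i)$. Below the circumradius
it holds for none of them, and the overlap is either empty or, for an obtuse
triangle, the lens on the longest side. With $\xi$ the step function, all cases
are covered by
\be
\label{Uprime}
\frac{\rmd U}{\rmd\mu}=\sum_{i=1}^3\int_0^{\alpha_i}\rmd\psi\,
\xi\left(2\sqrt\mu\,\sin\psi-\ell_i\right).
\ee
An integration by parts now gives
\be
\label{Umellin}
\fl\int_0^\infty\rmd\mu\,\mu^{-s-2}\,U=\frac{1}{s(s+1)}\sum_{i=1}^3
\left(\frac{2}{\ell_i}\right)^{2s}S(\alpha_i)\,,\qquad
S(\alpha)=\int_0^\alpha\rmd\psi\,\sin^{2s}\psi\,.
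\ee
For a lens the same formulas hold with a single term and $\alpha=\pi$. Let
$\beta_1$ and $\beta_2$ be the angles opposite to $q$ in the two triangles of
Eq.(\ref{incl}). Using $S(\pi-\gamma)=S(\pi)-S(\gamma)$, we arrive at
\bea
\label{Js}
\fl s(s+1)J_s=\left[\left(\frac{A}{a^2}\right)^s+\left(\frac{A}{b^2}\right)^s\right]
\left[S(\pi)-2S(\gamma)\right]\nonumber\\
-\left\{2\left(\frac{4A}{q^2}\right)^s\left[S(\beta_1)-S(\beta_2)\right]
+(q\leftrightarrow q')\right\}.
\eea

To integrate over $t$ we introduce
\be
\label{hC}
\fl h_s(u)=\int_{-\infty}^\infty\frac{\rmd t}{w^s}\,,\qquad
w=\sqrt\om\,\cosh t-u\,,\qquad
C_s(u)=\int_0^u\frac{\rmd v}{(1+v^2)^{s+1}}\,.
\ee
One has $A/a^2=2/w$, the same for $A/b^2$ with $u\to-u$, and
$S(\pi)-2S(\gamma)=2C_s(u)$. The first line of Eq.(\ref{Js}) thus integrates to
$2^{s+1}C_s(u)[h_s(u)+h_s(-u)]$. In the second line
$4A/q^2=4\rme^t\sin\gamma$, and $\rme^t=\sin(\beta_1+\gamma)/\sin\beta_1$ by the
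law of sines. Interchanging the $t$ and $\psi$ integrals, we get
\be
\label{second}
\fl\int\rmd t\left(\frac{4A}{q^2}\right)^sS(\beta_1)
=\frac1s\int_0^{\pi-\gamma}\rmd\psi\,
\left[4\sin\gamma\,\sin\psi\,\sin(\psi+\gamma)\right]^s
=\frac{2^{s-1}}{s}\,\frac{h_{s+1}(u)}{\om^s}\,.
\ee
The last step is the substitution $\rme^t=\sin(\psi+\gamma)/\sin\psi$, under which
the bracket equals $2/(\om w)$ and $|\rmd\psi|=\rmd t/(2w)$. The term in $\beta_2$
follows from $u\to-u$, and $q\leftrightarrow q'$ doubles the result. Therefore
\be
\label{Mg}
\fl M(s)=8\pi^{5/2}\,\frac{2^s\,\Gamma(s)}{\Gamma(s+\frac52)}\,g(s)\,,\qquad
g(s)=\av{\frac{C_sh_s}{u\om}}-\frac1s\av{\frac{h_{s+1}}{u\,\om^{s+1}}}\,,
\ee
where $\av{f}$ is the integral of $f$ over the real $u$ axis, taken as a principal
value at $u=0$.

The function $h_s$ is a Legendre function of imaginary argument. Its properties
follow from $\om\,\partial_uw=uw-1$, $\partial_t^2w=w+u$ and
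$(\partial_tw)^2=w^2+2uw-1$. Differentiating Eq.(\ref{hC}) with respect to $u$,
and using $\int\rmd t\,\partial_t^2w^{-s}=0$, we find
\be
\label{h1}
\fl\om h_s'=s\,(h_{s+1}-uh_s)\,,\qquad
(s+1)\,h_{s+2}=(2s+1)\,u\,h_{s+1}+s\,h_s\,.
\ee
These imply
\be
\label{h2}
\fl\om h_{s+1}'=s\,(uh_{s+1}+h_s)\,,\quad
(h_{s+2}+h_s)'=(2s+1)\,h_{s+1}\,,\quad
(\om h_s')'=s(s-1)\,h_s\,.
\ee
Moreover, $h_s(0)=B(\frac s2,\frac12)$, $h_1=\pi+2\arctan u$ and $h_2=uh_1+2$. The
last equation in (\ref{h2}) has a regular singular point at infinity, where its
solutions behave as $|u|^{s-1}$ and $|u|^{-s}$ (with a logarithm when the two
exponents coincide). Hence Eq.(\ref{Mg}) converges for $0<s<3$. Together with
Eq.(\ref{bound}), this shows that $M(s)$ is holomorphic in the strip
$-5/3<\re s<3$. By Eq.(\ref{Mg}), $g$ continues holomorphically to the same strip.

We now determine $g(s)$ by recursion. The method is that of the integration by
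parts identities and dimensional recurrences used for Feynman integrals
\cite{CT,Tarasov}. The auxiliary integrals $I(n,l)=\av{h_n\,\om^{-l}}$ can be done
at once. The differential equation for $h_n$ gives
$4l^2I(n,l+1)=(2l-n)(2l+n-1)I(n,l)$, while $I(n,l)\sim h_n(0)\sqrt{\pi/l}$ as
$l\to\infty$. Thus
\be
\label{I}
\fl I(n,l)=\frac{\pi\,\Gamma(\frac n2)\,\Gamma(l-\frac n2)\,\Gamma(l+\frac{n-1}2)}
{\Gamma(\frac{n+1}2)\,\Gamma(l)^2}\,,\qquad
\av{\frac{u\,h_n}{\om^l}}=\frac{n\,I(n+1,l)}{n+2l-2}\,,
\ee
where the second formula comes from $\av{(h_n\om^{1-l})'}=0$. All the integrals of
this type that we shall meet converge for $\re s>0$ and are rational multiples of
\be
\label{d}
d(s)=I(s+2,s+2)=\frac{\pi^2}{4^{s+1}}\,
\frac{\Gamma(\frac{3s+5}2)}{\Gamma(\frac{s+3}2)^3}\,.
\ee
They are
\bea
\label{table}
\fl I_1=I(s+2,s+1)=\frac{4(s+1)}{3s}\,d\,,\qquad
I_2=I(s+2,s+3)=\frac{3s+5}{4(s+2)}\,d\,,\nonumber\\
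\fl I_3=\av{\frac{u\,h_{s+1}}{\om^{s+2}}}=\frac d3\,,\qquad
I_4=\av{\frac{u\,h_{s+1}}{\om^{s+3}}}=\frac{s+1}{4(s+2)}\,d\,,
\eea
together with $I(s,s+1)$, whose value will not be needed.

Some intermediate integrals diverge at large $|u|$. To handle them, take $s$
nonreal with $0<\re s<3$. As $u\to\pm\infty$, our integrands then have convergent
expansions in the powers $|u|^{j\pm s}$ and $|u|^{j-3s}$, with $j$ an integer. We
extend $\av{f}$ by defining it as the constant term, for $\Lambda\to\infty$, of the
integral over $|u|<\Lambda$. This operation is linear and agrees with the ordinary
integral when the latter converges. Since none of the exponents vanishes, it allows
integration by parts without boundary terms. Define
\be
\label{XYZ}
\fl X(s)=s\av{\frac{C_sh_s}{u}}-I(s,s+1)\,,\quad
Y(s)=\av{\frac{C_sh_{s+1}}{\om}}\,,\quad
Z(s)=\av{\frac{h_{s+1}}{u\,\om^{s+1}}}\,.
\ee
From $1/(u\om)=1/u-u/\om$, $uh_s/\om=h_{s+1}/\om-h_s'/s$ and $C_s'=\om^{-s-1}$ we
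obtain
\be
\label{gXYZ}
X-sY=s\av{\frac{C_sh_s}{u\om}}\,,\qquad s\,g=X-sY-Z\,.
\ee
Likewise, expanding $\av{(C_s\,u\,h_{s+1}/\om)'}=0$ with the help of Eq.(\ref{h2})
gives
\be
\label{Ycont}
(1-s)\,Y(s)=\frac{d(s)}{3}
+\av{\frac{C_s\left[(2-s)\,h_{s+1}+s\,u\,h_s\right]}{\om^2}}\,.
\ee
The integrals in Eqs.(\ref{gXYZ}) and (\ref{Ycont}), as well as $Z$, converge for
$0<\re s<3$. Hence $X$, $Y$ and $Z$ are holomorphic in this strip, except for a
simple pole of $X$ and $Y$ at $s=1$. There the right hand side of Eq.(\ref{Ycont})
is $\pi^2/8+2\pi\av{uC_1/\om^2}=\pi^2/8+3\pi^2/8$, so that
\be
\label{pole1}
X(s)\sim Y(s)\sim\frac{\pi^2}{2(1-s)}\,,\qquad s\to1\,.
\ee

Next, put $\sigma=(2s+3)/[4(s+1)(s+2)]$ and $\rho=(2s+1)\sigma$. The identity
$2(s+1)C_{s+1}=(2s+1)C_s+u\,\om^{-s-1}$, used twice, and Eqs.(\ref{h1}) and
(\ref{h2}) give
\be
\label{shift}
\fl C_{s+2}=\rho\,C_s+\frac{\sigma\,u}{\om^{s+1}}+\frac{u}{2(s+2)\,\om^{s+2}}\,,\qquad
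h_{s+3}+h_{s+1}=4\sigma\,\om\,h_{s+2}'\,.
\ee
Furthermore,
\be
\fl(s+1)\av{\frac{C_sh_{s+2}}{u}}
=s\av{\frac{C_sh_s}{u}}+\av{C_s\,(h_{s+2}+h_s)'}=X(s)-I_1\,.
\ee
We insert these relations into Eq.(\ref{XYZ}). For $Z$ we use instead the
three-term relation in Eq.(\ref{h1}) and $1/(u\om^2)=1/u-u/\om-u/\om^2$. For
$0<\re s<1$ the result is
\bea
\fl X(s+2)=(s+2)\left[\frac{\rho}{s+1}\,(X(s)-I_1)+\sigma I_1\right]
+\frac d2-I_2\,,\nonumber\\
\fl Y(s+2)=-\rho\,Y(s)-\sigma I_3-\frac{I_4}{2(s+2)}-4\sigma I_2\,,\nonumber\\
\fl (s+2)\,Z(s+2)=(s+1)\left[Z(s)-I_3-I_4\right]+(2s+3)\,I_2\,.
\eea
By Eq.(\ref{table}), these are three uncoupled recurrences,
\numparts
\bea
\fl X(s+2)=\frac{(2s+1)(2s+3)}{4(s+1)^2}\,X(s)
-\frac{11s^2+34s+27}{12(s+1)(s+2)}\,d(s)\,,\label{recX}\\
\fl Y(s+2)=-\frac{(2s+1)(2s+3)}{4(s+1)(s+2)}\,Y(s)
-\frac{43s^2+134s+105}{24(s+1)(s+2)^2}\,d(s)\,,\label{recY}\\
\fl Z(s+2)=\frac{s+1}{s+2}\,Z(s)+\frac{11s+17}{12(s+2)}\,d(s)\,.\label{recZ}
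\eea
\endnumparts
They continue $X$, $Y$, $Z$ and $g$ meromorphically to the whole plane.

It remains to find the initial values. The integrals defining $Y$ and $Z$ converge
for $|\re s|<1$. Since $g$ is holomorphic there, so is $X=sg+sY+Z$, and
$X(0)=Z(0)$. With $u=\tan\varphi$ one has $C_0=\varphi$ and $h_1=\pi+2\varphi$,
whence
\be
\label{init}
\fl X(0)=Z(0)=4\int_0^{\pi/2}\rmd\varphi\,\varphi\cot\varphi=2\pi\ln2\,,\qquad
Y(0)=4\int_0^{\pi/2}\rmd\varphi\,\varphi^2=\frac{\pi^3}{6}\,.
\ee
As $d(0)=3\pi/2$, the first step of the recursion gives
\be
\fl X(2)=\frac{3\pi}2\ln2-\frac{27\pi}{16}\,,\quad
Y(2)=-\frac{\pi^3}{16}-\frac{105\pi}{64}\,,\quad
Z(2)=\pi\ln2+\frac{17\pi}{16}\,.
\ee
The second step uses $d(2)=35\pi/32$. We thus find
\be
\label{g24}
\fl g(2)=\frac{\pi}{64}\left(17+16\ln2+4\pi^2\right),\qquad
g(4)=\frac{\pi}{12288}\left(2176\ln2-560\pi^2-21803\right).
\ee
In particular, the integral left open in \cite{BG} is
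\be
\label{R}
R=M(2)=\frac{8\pi^3}{105}\left(17+16\ln2+4\pi^2\right)\approx159.6\,.
\ee

We can now return to the energy by Mellin inversion, a standard technique
\cite{FGD} that has been applied to the $r_s$ expansion in \cite{Imoto}. The
representation
\be
\frac{\sin x}{x}=\frac{1}{2\pi\rmi}\int_{\re s=-1/4}\rmd s\,\kappa(s)\,x^s\,,\qquad
\kappa(s)=-\frac{\pi}{2\,\Gamma(s+2)\sin\frac{\pi s}2}\,,
\ee
converges absolutely, and $M(-1/4)$ is finite. We may therefore insert it into
Eq.(\ref{sinc}) and interchange the integrals. With $\Phi=3\kappa M/(16\pi^5)$,
\be
\label{MB}
\fl\ep(\tau)=\frac{1}{2\pi\rmi}\int_{\re s=-1/4}\rmd s\,\Phi(s)\,\tau^s\,,\qquad
\Phi(s)=-\frac{3}{4\pi^{3/2}}\,
\frac{2^s\,g(s)}{s(s+1)\,\Gamma(s+\frac52)\sin\frac{\pi s}2}\,.
\ee

Before moving the contour we must control $g$ far from the real axis. Note that
$|h_s|\le h_{\re s}$ and $|C_s|\le|C_{\re s}|$. On closed substrips of $0<\re s<3$,
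and away from $s=1$, Eqs.(\ref{gXYZ}) and (\ref{Ycont}) then give $Y={\cal O}(1)$
and $X={\cal O}(|s|)$. Also $Z={\cal O}(|s|)$, because Eq.(\ref{h2}) bounds
$h_{s+1}'$ by a constant times $|s|$ near $u=0$. By Stirling's formula
$d={\cal O}(1/|s|)$ in any vertical strip, and the recurrences carry these
estimates to every such strip. Consequently $g$ is bounded, and
\be
\label{growth}
\Phi(s)={\cal O}\left(|s|^{-4-\re s}\right),
\ee
as $|\mathrm{Im}\,s|\to\infty$ in any vertical strip. The contour can thus be moved
to any line with $\re s>-3$ that avoids the poles.

Let us first move it to the right, to $\re s=2n+\frac12$. The coefficients in
Eqs.(\ref{recX})--(\ref{recZ}) are bounded for $\re s\ge\frac12$, and so is the
ratio $d(s+2)/d(s)=3(3s+5)(3s+7)/[16(s+3)^2]$. On the new line, therefore,
$|g|\le K^{n+1}$ for some constant $K$. In addition,
$|\Gamma(s+2n+\frac52)|\ge(2n)!\,|\Gamma(s+\frac52)|$ for $\re s=\frac12$. The
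integral along the new line is then at most a constant times
$\sqrt\tau\,(4K\tau^2)^n/(2n)!$, which tends to zero for every $\tau$. Hence the
series of residues converges to $\ep(\tau)$ everywhere.

The poles crossed are all simple. Those at even integers come from the sine, and
the one at $s=0$ contributes $3M(0)/(16\pi^5)=\ep_b$. Those at odd integers are
poles of $g$. Their residues follow from Eq.(\ref{pole1}) and the homogeneous parts
of Eqs.(\ref{recX}) and (\ref{recY}):
\be
\fl\mathop{\mathrm{Res}}_{s=j}\,g(s)=\frac{\pi^{3/2}\,\Gamma(j+\frac12)}{j!}
\left[(-1)^n-\frac{1}{4^n}{2n\choose n}\right],\qquad j=2n+1\,.
\ee
This vanishes for $j=1$. We conclude that, for all $\tau\ge0$,
\be
\label{series}
\ep(\tau)=\ep_b+\sum_{j=2}^\infty c_j\,\tau^j\,,
\ee
where
\numparts
\bea
\fl c_j=\frac{3\,(-1)^n\,2^{j-1}\,g(j)}{\pi^{5/2}\,j\,(j+1)\,\Gamma(j+\frac52)}\,,
\qquad j=2n\,,\label{ceven}\\
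\fl c_j=\frac{3\cdot2^j}{j\,(2j+1)(2j+3)\,(j+1)!}
\left[1-\left(-\frac14\right)^n{2n\choose n}\right],\qquad j=2n+1\,.\label{codd}
\eea
\endnumparts
Here $g(2n)$ is obtained from Eq.(\ref{init}) by $n$ steps of
Eqs.(\ref{recX})--(\ref{recZ}). Every odd coefficient is a positive rational
number, and every even one is a rational combination of $1$, $1/\pi^2$ and
$(\ln2)/\pi^2$. The first terms are
\bea
\label{small}
\fl\ep(\tau)=\ep_b-\frac{17+16\ln2+4\pi^2}{420\,\pi^2}\,\tau^2+\frac{\tau^3}{126}
\nonumber\\
-\frac{21803+560\pi^2-2176\ln2}{1663200\,\pi^2}\,\tau^4+\frac{\tau^5}{8580}+\cdots\,.
\eea

The behaviour at large $\tau$ is found by moving the contour to the left. There are
no poles for $-5/3<\re s<0$, where $\kappa$ and $M$ are holomorphic. Further to the
left we solve the recurrences backwards,
\bea
\label{back}
\fl s\,g(s)=\frac{4(s+1)\left[(s+1)X(s+2)+s(s+2)Y(s+2)\right]}{(2s+1)(2s+3)}
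-\frac{s+2}{s+1}\,Z(s+2)+r(s)\,d(s)\,,\nonumber\\
\fl r(s)=\frac{65s^3+224s^2+227s+54}{6(s+2)(2s+1)(2s+3)}+\frac{11s+17}{12(s+1)}\,.
\eea
For $-3<\re s\le-5/3$ only the product $r\,d$ can be singular. The function $d$ has
simple poles at $s=-5/3$ and $s=-7/3$, which give
\be
\fl\mathop{\mathrm{Res}}_{s=-5/3}g=\frac{15}{14}\cdot
\frac{2^{7/3}\pi^2}{3\,\Gamma(\frac23)^3}\,,\qquad
\mathop{\mathrm{Res}}_{s=-7/3}g=\frac{273}{88}\cdot
\frac{2^{11/3}\pi^2}{3\,\Gamma(\frac13)^3}\,,
\ee
the rational prefactors being the values of $|r(s)/s|$. At $s=-2+\delta$ one has
$r=-4/(3\delta)+109/36+{\cal O}(\delta)$ and
$d=-8\pi[1+(3-2\ln2)\delta+{\cal O}(\delta^2)]$. Using $X(0)=2\pi\ln2$, we get
\bea
g(s)=-\frac{16\pi}{3\delta}
\left[1+\left(\frac{59}{48}-\frac74\ln2\right)\delta+\cdots\right],\nonumber\\
\Phi(s)=-\frac{1}{\pi^2\delta^2}
\left[1+\left(\gamma_E+\frac54\ln2+\frac{131}{48}\right)\delta+\cdots\right],
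\eea
where $\gamma_E$ is Euler's constant. Adding the three residues of $\Phi\,\tau^s$,
and simplifying with the duplication formula, we obtain
\bea
\label{large}
\fl\ep(\tau)=\frac{27\,\Gamma(\frac13)}{28\cdot2^{2/3}\,\Gamma(\frac23)^4}\,\tau^{-5/3}
-\frac{1}{\pi^2\tau^2}\left(\ln\tau+\gamma_E+\frac54\ln2+\frac{131}{48}\right)
\nonumber\\
-\frac{351\,\Gamma(\frac23)}{352\cdot2^{1/3}\,\Gamma(\frac13)^4}\,\tau^{-7/3}
+{\cal O}\left(\tau^{-3+\eta}\right)
\eea
for every $\eta>0$. The leading amplitude is approximately $0.484$. As a check that
can be made by hand, Eq.(\ref{series}) through $\tau^9$ and the three terms of
Eq.(\ref{large}) both give $\ep(2)\approx0.0251$.

We next examine whether $\theta$ acts as a temperature. Since $\nu$ is positive,
Eq.(\ref{sinc}) gives $\ep(\tau)<\ep_b$ for every $\tau>0$. The noncommutativity
therefore lowers the energy, whereas heating raises it. The occupation numbers
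provide a second test. They first depend on $\theta$ at second order, through the
same interference as in Eq.(\ref{start}), while the direct term and its ring
resummation \cite{DV} are unchanged. Squaring the first order correction to the
state vector, one finds
\be
\label{dn}
\fl n_\theta(\vk)-n_0(\vk)=-\frac{1}{4\pi^4(k_Fa_0)^2}\int\rmd^3p\,\rmd^3q\,\chi\,
\frac{1-\cos[2k_F^2\,\vec\theta\cdot(\vq\times\vqp)]}{q^2q'^2D^2}
\ee
for $k<1$. Outside the Fermi sphere the sign is reversed, and the particle momentum
$\vk+\vq$ is held fixed instead of $\vk$. The numerator is at most
$\tau^2q^2q'^2/2$. We are left with $\int\chi/D^2$, an integral familiar from the
dilute Fermi gas \cite{Belyakov}.

This integral is bounded uniformly in the fixed momentum. For $D>1$ this is clear,
because the holes range over a bounded set and $D=b^2-a^2$. If $D<\delta\le1$, the
squares of all four momenta are within $2\delta$ of one. Fix the two holes, or the
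two particles, and write the other pair as $\vP\pm\vec c$. Then
$|\vP\cdot\vec c\,|<\delta$ and $|c^2+P^2-1|<2\delta$, which confines $\vec c$ to a
volume of at most $8\pi\delta^2/P$. The integral of $1/P$ over the shell available
to the partner of the fixed momentum is ${\cal O}(\delta)$, by Newton's theorem.
The set $D<\delta$ thus has measure ${\cal O}(\delta^3)$, and $D^{-2}$ is
integrable. At this order, then,
\be
\label{nbound}
\sup_{\vk}\,|n_\theta(\vk)-n_0(\vk)|\le\mathrm{const}\times r_s^2\,\tau^2\,.
\ee
Any nonzero temperature, however small, removes the Fermi step of the ideal gas
entirely. By Eq.(\ref{nbound}), a small $\theta$ changes the height of the step
only by an amount that vanishes with $\theta^2$.

Putting everything together, the ground state energy at the order of Eq.(\ref{E0})
is
\bea
\label{final}
\fl{\cal E}_0=E_0+N\frac{e^2}{2a_0}\sum_{j=2}^\infty c_j\,(2k_F^2\theta)^j\nonumber\\
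\lo=E_0+N\frac{e^2}{2a_0}\left[-\frac{17+16\ln2+4\pi^2}{105\,\pi^2}\,k_F^4\theta^2
+\frac{4}{63}\,k_F^6\theta^3+{\cal O}(k_F^8\theta^4)\right].
\eea
As in \cite{BG}, the identification of this expression with the ground state energy
rests on high density perturbation theory, here at fixed $\tau$. We have not
extended the nonperturbative proof of \cite{CMZ} to $\theta\neq0$. The statements
about $\ep(\tau)$, Eqs.(\ref{series}) and (\ref{large}), are exact.

Equation (\ref{final}) replaces the truncated formula of \cite{BG} by one that
holds for every value of $k_F^2\theta$. Its second term is proportional to
$(\Theta^{ij}\Theta^{ij})^{3/2}$, so that the remainder after order $\theta^2$ is
not ${\cal O}(\theta^4)$ and the energy has no Taylor expansion in $\Theta^{ij}$.
This term comes from the pole of $M(s)$ at $s=3$, which also accounts for the
divergent coefficients met in \cite{BG}. A related failure of the expansion in
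$\theta$ is known for low angular momenta in the two-body Coulomb problem
\cite{GT}. For $k_F^2\theta\gg1$ the shift approaches $-\ep_b$ rydbergs per
electron, with a correction proportional to $(k_F^2\theta)^{-5/3}$. The effect of
the noncommutativity at this order is thus to suppress the interference between
direct and exchange scattering, while the gas remains degenerate.

\end{document}
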